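# Periodicity and chaos of double-epoch mixed-mode oscillations in three-timescale systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaklamanos, Popović and Kristiansen introduced a prototypical system with two independent small parameters $\varepsilon$ and $\delta$, in which connected folded singularities produce oscillations with two slow epochs. They left open whether these oscillations are periodic or chaotic. For an affine slow equation, as in the Koper model, and in some more general cases, we prove that the singular cycle generically perturbs to a locally unique, attracting periodic orbit. No relation between $\varepsilon$ and $\delta$ is needed, and only an exponentially thin set of $\delta$ is excluded. We find the jump points of the orbit and show that each epoch contains at most one small oscillation. In the affine case we give an explicit necessary and sufficient condition for the cycle to persist for *all* small $\varepsilon$ and $\delta$. Both alternatives occur in the Koper model, which also has chaotic double-epoch oscillations arbitrarily close to the singular limit.

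## 1 Introduction

Koper's model of a chemical oscillator [10] is

$$\epsilon\dot x=ky+3x-x^3-\lambda,\qquad \dot y=x-2y+z,\qquad \dot z=\delta(y-z).\tag{1}$$

It has three timescales when $\epsilon$ and $\delta$ are both small. It is a standard source of *mixed-mode oscillations* (MMOs), in which large excursions alternate with small-amplitude oscillations (SAOs); see [5]. Kaklamanos, Popović and Kristiansen [8] embedded Equation (1) in the family

$$\varepsilon\dot x=-y+f_2x^2+f_3x^3,\qquad \dot y=\alpha x+\beta y-z,\qquad \dot z=\delta\big(\mu+\phi(x,y,z)\big).\tag{2}$$

They classified its dynamics by the relative position of two folded singularities. When these are *connected*, there is a unique singular cycle $\Gamma$. Theorem 1 of [8] then states that (2) has MMOs with double epochs of slow dynamics for all small $\varepsilon$ and $\delta$. Periodicity, chaos and the presence of SAOs are left there to a case-by-case study.

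For fixed $\delta$ the singularities are folded nodes. Brøns, Krupa and Wechselberger [2] showed that a return into the funnel of a non-resonant folded node yields a stable periodic orbit as $\varepsilon\to0$; the special role of integer eigenvalue ratios also appears in [1]. That theory is not uniform in $\delta$, since the ratio is of order $1/\delta$ and passes through infinitely many integers. Local dynamics in the degenerate limit is studied in [4, 12, 14, 15], and periodic MMOs of other three-timescale models in [12, 13]. The picture of [8] was extended to the Hodgkin–Huxley equations in [9]; see [18] for recent related work. Shilnikov orbits of the two-timescale Koper model were computed in [7]. To our knowledge, none of these works decides whether $\Gamma$ perturbs to a unique periodic orbit for all small $\varepsilon$ and $\delta$.

We answer that question. For affine $\phi$, and apart from borderline parameter values, our results are as follows.

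- Outside an exponentially thin set of $\delta$, the return map near $\Gamma$ is a contraction. The periodic orbit jumps at distance $\frac{\alpha^{3/2}}{2f_2}\sqrt{\varepsilon\ln(1/\varepsilon)}$ beyond each folded singularity, to leading order, and has zero or one SAO per epoch (Theorem 1).
- The exceptional set can be removed if and only if the slow flow has no equilibrium on two explicit intervals and two explicit integrals are negative (Theorem 2).
- In the symmetric case with positive integrals, the exceptional set contains values of $\delta$ with a topological horseshoe (Theorem 3).

Theorem 1 also holds for entire $\phi$ under a geometric hypothesis, which is automatic when the singularities are nearly aligned.

In the proofs, we continue an orbit around a folded singularity through complex values of $z$. The imaginary part that it acquires decides where, and in which direction, it jumps. That imaginary part has two competing sources: the point at which the orbit entered the slow regime, and the folds of the supercritical manifold. Continuation along descending paths is classical [20], and its use for delayed loss of stability is due to Neishtadt [16] and Callot [3], among others. The sign changes that we find are akin to the "flapping" of analytic weak manifolds described by Kristiansen and Szmolyan [11] for planar saddle-node unfoldings.

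Section 2 describes the singular geometry. Section 3 derives the theorems from two propositions on the passage past a folded singularity. Section 4 treats the Koper model, and Section 5 concludes. The propositions are proved in Appendices A and B.

## 2 The double singular limit: real and complex geometry

### 2.1 The singular cycle

Write $h=\mu+\phi$ and

$$F(x)=f_2x^2+f_3x^3,\qquad G(x)=\alpha x+\beta F(x),\qquad H(x)=h(x,F(x),G(x)).$$

The critical manifold $\mathcal M_1=\{y=F(x)\}$ folds at $x_q^-=0$ and at $x_q^+=-2f_2/(3f_3)$. The supercritical manifold $\mathcal M_2=\{y=F(x),\,z=G(x)\}$ meets the fold lines in the folded singularities $q^\mp=(x_q^\mp,y_q^\mp,z_q^\mp)$, where $q^-$ is the origin.

**Assumption 1.** We have $f_2>0>f_3$ and $\alpha>0>\beta$, and $\phi$ is a real entire function. The singularities are connected: $z_q^+<0$ or, equivalently, $\alpha/\beta>2f_2^2/(9f_3)$.

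The outer sheets $\mathcal S^{a\mp}$ of $\mathcal M_1$ are then attracting, and the middle sheet $\mathcal S^r$ is repelling. The function $G$ has two simple critical points $0<x_p^-<x_p^+<x_q^+$, which give the folds of $\mathcal M_2$. Define $x_{\rm in}^-<0$ and $x_{\rm in}^+>x_q^+$ by $G(x_{\rm in}^\mp)=z_q^\pm$.

**Assumption 2.** We have $H>0$ on $[x_{\rm in}^-,x_q^-]$, $H<0$ on $[x_q^+,x_{\rm in}^+]$, and $H(x_p^\mp)\ne0$.

The singular cycle $\Gamma$ of [8] jumps from $q^+$ to $\mathcal S^{a-}$ and lands at $x=-x_q^+/2$. There $G-z_q^+=-\frac32\alpha x_q^+<0$, so the intermediate flow increases $x$ to $x_{\rm in}^-$. The slow flow on $\mathcal M_2$ then leads to $q^-$. The second half of $\Gamma$ is analogous, and $z\le0$ on all of $\Gamma$.

The reflection $(x,y,z)\mapsto q^+-(x,y,z)$ preserves the form of (2) and exchanges $q^-$ with $q^+$. We therefore work at $q^-$; all definitions and results transfer to $q^+$.

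### 2.2 Shallow and deep singularities

Within $\mathcal M_1$, the contraction accumulated along $\mathcal M_2$ is $\delta^{-1}\int\Theta$, where

$$\Theta=\frac{G'(x)^2}{F'(x)H(x)}\,dx .$$

The residue of $\Theta$ at $0$ is $N=\alpha^2/(2f_2H(0))>0$. Put $V=NF'H/G'^2=x+O(x^2)$, and let $\chi(\zeta)=\zeta+O(\zeta^2)$ be the holomorphic germ with

$$\zeta\chi'(\zeta)=V(\chi(\zeta)).$$

Thus $\Theta=N\,d\zeta/\zeta$, and $\chi$ maps rays to orbits of $\dot x=V(x)$ in $\mathbb C$. Wherever $\chi$ is holomorphic and $\zeta\neq0$, it avoids the zeros and poles of $V$. Let $R$ be its radius of convergence. Continuing $\chi$ along the negative axis, define $r_{\rm in}$ by $\chi(-r_{\rm in})=x_{\rm in}^-$.

**Definition 1.** The singularity $q^-$ is *shallow* if $r_{\rm in}<R$. It is *deep* if $r_{\rm in}>R$ and $\chi$ is bounded on $|\zeta|<R$.

If $z_q^+\to0$ while $H(0)$ stays away from zero, then $r_{\rm in}\to0$. Nearly aligned singularities are hence shallow. We shall also need the condition

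$$H\neq0\quad\text{on}\quad[x_q^-,x_p^-]\cup[x_p^+,x_q^+],\tag{3}$$

under which we set $\mathcal I^\mp=\mathrm{p.v.}\int_{x_{\rm in}^\mp}^{x_p^\mp}\Theta$.

**Lemma 1.**

1. If $\chi$ is bounded on $|\zeta|<R$, then it has finitely many singular points $Re^{i\theta_j}$ on $|\zeta|=R$, with $-\pi<\theta_1<\dots<\theta_J<\pi$ and $J\ge1$. At each of them, $\chi$ tends to $x_p^-$ or $x_p^+$ and is a convergent series in $(\zeta-Re^{i\theta_j})^{1/3}$.
2. If $\phi$ is affine, then $\chi$ is bounded on $|\zeta|<R$. Hence $q^-$ is shallow or deep unless $r_{\rm in}=R$.
3. If $\phi$ is affine and (3) holds, then $J=1$, $\theta_1=0$ and $\mathcal I^-=N\ln(R/r_{\rm in})$.

*Proof.* (1) Liouville's theorem gives $R<\infty$. If $\chi$ has a limit point along a ray that is not a pole of $V$, then it extends holomorphically there, by Cauchy's existence theorem. Otherwise it tends to $x_p^\mp$. Since $\Theta$ has a double zero there, we obtain the stated expansion, and the singular point is isolated. On the negative axis $\chi<0$, so $-R$ is regular.

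(2) Here $\deg H\le3$, so $V=O(|x|)$ at infinity. Thus $\ln|\chi|$ grows at most linearly in $\ln|\zeta|$ along rays. If $R$ were infinite, $\chi$ would be a non-constant polynomial omitting the value $x_p^-$.

(3) Suppose that $\theta_j\in(0,\pi)$. The image of the corresponding radius is a simple arc in the upper half-plane from $0$ to some $x_p\in\{x_p^-,x_p^+\}$. Together with its conjugate it bounds a region $\Omega$. Integrate $\Theta=N\,d\zeta/\zeta$ over $\partial\Omega$, indented at $0$. This shows that the residues of $\Theta$ at the zeros of $H$ in $\Omega$ have sum $-N\theta_j/\pi<0$.

If $x_p=x_p^-$, then these zeros are a non-real conjugate pair, by (3).

If $x_p=x_p^+$, let $\psi\in\{\pi/3,2\pi/3\}$ be the limit of $\arg(x-x_p)$ along the arc. The tangent $V$ turns by $\psi-\pi-\theta_j$ along the arc. Hence the argument of $(x-x_p)^2V/x$ increases by $6(\pi-\psi)>0$ around $\partial\Omega$. That function has a double pole at $x_p^-$, so $\Omega$ contains three zeros of $H$.

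In both cases $H$ is a cubic with negative leading coefficient. Change $x$ affinely so that $x_q^\mp=\mp1$ and $x_p^\mp=\mp p$. Then

$$\Theta=c\,\frac{(x^2-p^2)^2}{(x^2-1)\tilde H(x)}\,dx,\qquad \tilde H=x^3+e_1x+e_0,\quad c>0.$$

From $\tilde H(-p)<0<\tilde H(p)$ we get $p^2+e_1>0$, and so $|\tilde H(\pm1)|>1-p^2$. The residues at $\pm1$ are therefore both less than $c/2$. All residues sum to $c$, so those at the three zeros of $H$ have positive sum. In the first case the real zero has negative residue, so the conjugate pair alone has positive sum. Either way, we have a contradiction.

Thus $R$ is the only singular point. Consequently $\chi(R)=x_p^-$, which gives the formula for $\mathcal I^-$. ∎

## 3 Singular perturbation

Throughout, $c$ and $C$ denote positive constants independent of $\varepsilon$ and $\delta$. The symbol $o(1)$ refers to $(\varepsilon,\delta)\to(0,0)$, with no relation between the two. We write

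$$\nu=\frac1\delta,\qquad L=\ln\frac1\varepsilon,\qquad \rho=\sqrt{\varepsilon L},\qquad z_*=\frac{\alpha^{3/2}}{2f_2}.$$

For a small fixed $d>0$, define the sections

$$\Delta^\mp=\{x=x_q^+/2,\ |y-y_q^\mp|\le d,\ |z-z_q^\mp|\le d\},$$

with coordinates $\mathbf s=(y,z)$, and the transition maps $\pi^\mp:\Delta^\pm\to\Delta^\mp$.

An *SAO below* is a local maximum of $x(t)$ on the way from $\Delta^+$ to $\Delta^-$. An *SAO above* is a local minimum on the way back. As in [8], a passage with $s$ SAOs below or above is written $1_s$ or $1^s$ in the Farey sequence. We thus count oscillations of the time series, and not rotations about a weak canard as in [2].

### 3.1 Passage past a folded singularity

Let $q^-$ be shallow or deep. In Appendix B we fix a constant $T\ge1$. For each large $\nu_*$ and $\nu\in[\nu_*,\nu_*+T]$, we then construct two real $C^1$ functions on $\Delta^+$.

- The function $m$ is the imaginary part that an orbit acquires on passing around $q^-$. It is jointly continuous in $(\mathbf s,\nu)$.
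- The function $n$ is the rescaled signed distance of the orbit from the repelling slow manifold. It is measured at $\zeta=a\rho$, where $a>0$ is any sufficiently small constant.

Constants in terms $O(a^2)$ do not depend on $a$. Other constants, and the required smallness of $\varepsilon$ and $\delta$, may do so.

**Proposition 1.**

1. If $m(\mathbf s)=0$, then the orbit of $\mathbf s$ follows $\mathcal M_2$ up to a fixed plane $z=z_r>0$.
2. We always have $|n|\le\varepsilon^{N\nu/8}$. If $|m|\ge\varepsilon^{a^2\nu}$, then $n$ has the sign of $m$, and $|n|=\varepsilon^{(N/2+O(a^2))\nu}$.
3. Suppose that $|n(\mathbf s)|=\varepsilon^{t^2N\nu/2}$ with $\frac12\le t\le3$. Then $\pi^-$ is defined near $\mathbf s$, and
$$\pi^-(\mathbf s)=\big(O(\rho^2),\,(tz_*+O(a^2))\rho\big),\qquad |D\pi^-|\le C\rho\Big(1+\frac{|D\ln|n||}{\nu L}\Big).$$
The passage has no SAO if $n>0$, and exactly one if $n<0$. If $\mathbf s$ tends to the centre of $\Delta^+$ as $(\varepsilon,\delta)\to(0,0)$, then the passage tends to the corresponding half of $\Gamma$, and $\delta$ times its duration tends to $\int_{x_{\rm in}^-}^{0}G'/H\,dx$.

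Call $\nu$ *non-resonant* if $|m|\ge e^{-C\nu}$ and $|D\ln|n||\le C\nu L$ on $\Delta^+$.

**Proposition 2.**

1. Outside a set of measure at most $e^{-c\nu_*}$, which does not depend on $a$, all $\nu\in[\nu_*,\nu_*+T]$ are non-resonant.
2. If $q^-$ is deep, with $J=1$ and $\theta_1=0$, then all $\nu$ are non-resonant, and $m>0$.
3. Let $q^-$ be shallow, or deep with every $\theta_j\ne0$. Then $[\nu_*,\nu_*+T]$ contains two non-resonant intervals of length $c$, with $m>0$ on one and $m<0$ on the other.
4. Let $\phi$ be affine, let (3) hold, and let $q^-$ be shallow. If $m(\mathbf s_0)=0$, then $|\partial_zm|\ge e^{-C\nu}$ and $|\partial_ym|\le C|\partial_zm|$ for $|\mathbf s-\mathbf s_0|\le z_*\rho$.

### 3.2 Periodic double-epoch oscillations

**Theorem 1.** *Let Assumptions 1 and 2 hold, and let each of $q^\mp$ be shallow or deep. There are $\varepsilon_0,\delta_0>0$ and, for every $\varepsilon\in(0,\varepsilon_0)$, a set $\mathcal E_\varepsilon\subset(0,\delta_0)$ with*

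$$\operatorname{meas}\big(\mathcal E_\varepsilon\cap(0,\delta)\big)\le e^{-c/\delta}\qquad(0<\delta\le\delta_0),$$

*such that the following holds for all $\delta\in(0,\delta_0)\setminus\mathcal E_\varepsilon$.*

1. *The return map sends $\Delta^+$ into itself, with Lipschitz constant at most $C\varepsilon\ln(1/\varepsilon)$. Exactly one periodic orbit $\Gamma_{\varepsilon\delta}$ meets $\Delta^+$. It is hyperbolic and attracts every orbit through $\Delta^+$.*
2. *The orbit $\Gamma_{\varepsilon\delta}$ tends to $\Gamma$ in Hausdorff distance, and its period is $\delta^{-1}\big(\sum_\mp\int_{x_{\rm in}^\mp}^{x_q^\mp}G'/H\,dx+o(1)\big)$. It jumps through $\Delta^\mp$ at*
$$z=z_q^\mp\pm\Big(\frac{\alpha^{3/2}}{2f_2}+o(1)\Big)\sqrt{\varepsilon\ln(1/\varepsilon)}.$$
3. *Its Farey sequence repeats $1_{s^-}1^{s^+}$, with $s^\mp\in\{0,1\}$.*

*Proof.* Cover $[1/\delta_0,\infty)$ by consecutive intervals of length $T$. Let $\mathcal E_\varepsilon$ consist of those $\delta$ for which $\nu$ is excluded by Proposition 2(1), at $q^-$ or at $q^+$. Summing a geometric series gives the measure bound.

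For all other $\delta$, Proposition 1 applies on the whole of $\Delta^\pm$, with $t=1+O(a^2)$. Hence $|D\pi^\mp|\le C\rho$, and $\pi^+\circ\pi^-$ is a contraction with constant $C\rho^2$. The remaining claims follow from Proposition 1(3), as $a$ may be taken arbitrarily small. ∎

To leading order, the delay in part 2 is independent of $\delta$, $\mu$ and $\phi$.

### 3.3 Resonance and chaos

Fix a small $d_0>0$. We say that $\Gamma$ *persists* at $(\varepsilon,\delta)$ if exactly one periodic orbit lies at Hausdorff distance less than $d_0$ from $\Gamma$, and that orbit is hyperbolic.

**Theorem 2.** *Let Assumptions 1 and 2 hold, let $\phi$ be affine, and let $r_{\rm in}\neq R$ at both singularities. Then $\Gamma$ persists for all sufficiently small $\varepsilon$ and $\delta$ if and only if*

$$\text{condition (3) holds},\qquad\mathcal I^-<0\qquad\text{and}\qquad\mathcal I^+<0.\tag{4}$$

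*If (4) holds, then Theorem 1 is valid with $\mathcal E_\varepsilon=\emptyset$ and $s^-=s^+=0$.*

*If (4) fails, then for every small $\varepsilon$, every interval $1/\delta\in[\nu_*,\nu_*+T]$ with $\nu_*$ large contains a value at which $\Gamma$ does not persist. On each such interval, at least one of $s^\mp$ takes both values $0$ and $1$.*

*Proof.* If (4) holds, then by Lemma 1 both singularities are deep, with $J=1$ and $\theta_1=0$. The claim follows from Propositions 2(2) and 1.

Suppose that (4) fails. If (3) holds, then one singularity is shallow. Otherwise $H$ has a zero in, say, $(0,x_p^-)$. On the positive axis $\chi$ stays below that zero, so no $\theta_j$ vanishes. In either case Proposition 2(3) applies at one singularity, say $q^-$. This gives the statement on $s^-$.

Assume that $\Gamma$ persists on the whole interval. By hyperbolicity and uniqueness, the periodic orbit depends continuously on $\nu$. It crosses $\Delta^+$ transversally and away from the boundary, so we can select a continuous point of intersection $\mathbf s(\nu)$. By Proposition 2(3), $m(\mathbf s(\nu),\nu)$ changes sign and hence vanishes somewhere. The orbit then reaches $z=z_r$, which is impossible if $d_0<z_r$. ∎

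We call (2) *symmetric* if it is invariant under the reflection of Section 2.1.

**Theorem 3.** *Let Assumptions 1 and 2 and condition (3) hold. Let $\phi$ be affine, let (2) be symmetric, and let $\mathcal I^->0$. For every small $\varepsilon$, every interval $1/\delta\in[\nu_*,\nu_*+T]$ with $\nu_*$ large contains a value at which every Farey sequence*

$$1_{s_1}1^{s_2}1_{s_3}1^{s_4}\cdots,\qquad s_j\in\{0,1\},$$

*is realised by an orbit within distance $o(1)$ of $\Gamma$. Every periodic sequence is realised by a periodic orbit.*

*Proof.* We use the stretching theorem of Papini and Zanolin [17]; see also [19]. Let $\mathcal Q$ be a rectangle with two opposite sides marked, and let $\Pi$ be continuous on disjoint compact sets $K_0,K_1\subset\mathcal Q$. Suppose that every path in $\mathcal Q$ joining the marked sides has, for each $i$, a subpath in $K_i$ whose image is again such a path. Then every sequence in $\{0,1\}$ is the itinerary of a point, and every periodic sequence is the itinerary of a periodic point.

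Let $\Pi$ be $\pi^-$ followed by the reflection, and put $\mathbf s_0=(y_q^+,z_q^+-2z_*\rho)$. By Proposition 2(3), there is a $\nu$ with $m(\mathbf s_0)=0$. Set

$$\mathcal Q=\big\{|y-y_q^+|\le\rho^{3/2},\ \tfrac32z_*\rho\le z_q^+-z\le\tfrac52z_*\rho\big\},$$

and mark the sides on which $z$ is constant. By Proposition 2(4), $m$ has opposite signs on these sides, with $|m|\ge c\rho e^{-C\nu}\ge\varepsilon^{a^2\nu}$. Hence $n$ also has opposite signs there, with $t=1+O(a^2)$ in the notation of Proposition 1.

Let $K_0=\mathcal Q\cap\{n\ge\varepsilon^{9N\nu/2}\}$ and $K_1=\mathcal Q\cap\{n\le-\varepsilon^{9N\nu/2}\}$. A path joining the marked sides has a subpath in each $K_i$ on which $t$ runs from $1+O(a^2)$ to $3$. By Proposition 1(3), a piece of its image crosses $\mathcal Q$ as required. Finally, a passage starting in $K_i$ has exactly $i$ SAOs. ∎

## 4 The Koper model revisited

An affine change of variables takes (1) to (2), with [8]

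$$\varepsilon=\frac\epsilon{|k|},\quad f_2=\frac3{|k|},\quad f_3=-\frac1{|k|},\quad\alpha=1,\quad\beta=-2,\quad\mu=\frac{k+\lambda+2}k,\quad\phi=-y-z.$$

In the original variable $x$, we have $|k|H=-x^3+(k+3)x-\lambda$ and

$$x_q^\mp=\mp1,\qquad x_p^\mp=\mp\sqrt{1+k/6},\qquad x_{\rm in}^\mp=\mp\tfrac12\big(1+\sqrt{9+2k}\big).$$

Moreover, $\mathcal I^\mp=\mathcal I(k,\pm\lambda)$, where

$$\mathcal I(k,\lambda)=\mathrm{p.v.}\int_{x_{\rm in}^-}^{x_p^-}\frac{(6x^2-6-k)^2\,dx}{3(x^2-1)\big(x^3-(k+3)x+\lambda\big)}.$$

The double-epoch region in the bifurcation diagram of [8] is the triangle $-4<k<-2$, $|\lambda|<|k|-2$.

**Corollary 1.** *For each $k\in(-4,-2)$ and all but countably many $\lambda$ in that triangle, Theorems 1 and 2 apply to Equation (1). The delay is $(\frac16+o(1))\sqrt{|k|\epsilon\ln(1/\epsilon)}$. The singular cycle persists for all small $\epsilon$ and $\delta$ exactly when*

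$$|\lambda|<\big(\tfrac56|k|-2\big)\sqrt{1-|k|/6}\qquad\text{and}\qquad\mathcal I(k,\pm\lambda)<0.$$

*This holds near $(k,\lambda)=(-3,0)$. For $\lambda=0$ and $k$ close to $-4$, Theorem 3 applies instead.*

*Proof.* The function $H$ decreases for $|x|\ge x_p^+$. Hence Assumptions 1 and 2 hold in the triangle unless $H(x_p^\mp)=0$, and (3) is the first displayed inequality.

If $r_{\rm in}=R$, then $\operatorname{Re}\int\Theta=0$ along some complex path from $x_{\rm in}^-$ to a fold $x_p$. Away from finitely many $\lambda$, that real part is locally one of the countably many analytic functions

$$\sum_e\operatorname{Res}_e\Theta\cdot\Big(\ln\frac{x_p-e}{x_{\rm in}^--e}+i\pi n_e\Big),\qquad n_e\in\mathbb Z,$$

where $e$ runs over the finite poles of $\Theta$. Continue such a function to the value of $\lambda$ at which $H(x_{\rm in}^-)=0$. The pole tending to $x_{\rm in}^-$ has non-zero limiting residue, whereas a pole tending to $x_p$ has limiting residue zero. The function therefore has a logarithmic singularity and does not vanish identically. Thus only countably many $\lambda$ are excluded.

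Finally, the substitution $u=x^2$ gives

$$\mathcal I(-3,0)=\tfrac32\Big[\ln|u-1|+3\ln u+\tfrac1u\Big]_{1+\sqrt3/2}^{1/2}\approx-4.55 .$$

As $k\downarrow-4$, we have $x_{\rm in}^-\to-1$ and hence $\mathcal I(k,0)\to+\infty$. The model is symmetric for $\lambda=0$. ∎

## 5 Conclusions

For connected singularities and an affine slow equation, criterion (4) decides whether the singular cycle persists throughout a quadrant of small parameters. If it holds, the periodic orbit is a three-timescale relaxation oscillation without SAOs. If it fails, there is still an attracting periodic orbit for all but exponentially few $\delta$, but a single SAO appears and disappears infinitely often as $\delta\to0$. In the setting of Theorem 3, these transitions pass through chaos.

Our results concern orbits through a fixed cross-section of $\Gamma$, and they do not exclude other invariant sets. They do not cover exactly aligned singularities, which are included in [8, Theorem 1], or the borderline cases $r_{\rm in}=R$ and $H(x_p^\mp)=0$. The proofs need analyticity. For non-affine $\phi$, the case where $r_{\rm in}>R$ and $\chi$ is unbounded remains open.

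## Appendix A. Solutions for complex $z$

With $v=\dot x$, so that $y=F(x)-\varepsilon v$, Equation (2) becomes

$$\delta h\,x_z=v,\qquad\varepsilon\delta h\,v_z=(F'(x)+\beta\varepsilon)v-G(x)+z.\tag{A.1}$$

We allow complex $\nu$ with $|\nu-\nu_*|\le\vartheta\nu_*$, where $\vartheta>0$ is small and fixed. Let $X(z)$ be the branch of $G^{-1}$ given by $X=\chi(\zeta)$. We use $z$, $\zeta$ and $\omega=\ln\zeta$ interchangeably as the independent variable.

Write $\mathsf f=F'(X)$, $\mathsf g=G'(X)$ and $H=H(X)$. For a small $\kappa>0$, substitute

$$x=X+\mathsf f\mathsf g\,\xi,\qquad v=\mathsf g^2(\xi+\kappa\eta).$$

This gives

$$\xi_z=\nu\Lambda_w(\xi+P),\qquad\eta_z=\nu\Lambda_s(\eta+Q),\qquad\Lambda_w=\frac{\mathsf g}{\mathsf fH},\quad\Lambda_s=\frac{\mathsf f}{\varepsilon H},\tag{A.2}$$

where $\Lambda_w\,dz=N\,d\omega$ and

$$\xi+P=\frac Hh(\xi+\kappa\eta)-\frac{\delta H}{\mathsf g^3}\big(1+(F'G')'(X)\,\xi\big),$$

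$$\kappa Q=O_2+\Big(\frac{\beta\varepsilon H}{\mathsf fh}-\frac{2\varepsilon\delta HG''(X)}{\mathsf f\mathsf g^2}\Big)(\xi+\kappa\eta)-\frac{\varepsilon\mathsf g}{\mathsf f^2}(\xi+P).$$

Here $O_2$ is bounded, holomorphic and of second order in $(\xi,\eta)$.

Suppose that $X$ and $1/H$ are bounded and that $|\delta/\mathsf g^3|+|\varepsilon/\mathsf f^2|\le C\kappa^2$. For $(\xi,\eta)=O(\kappa^2)$, we then have

$$|(P,Q)(z,0,0)|\le C|\delta/\mathsf g^3|,\qquad|D_{\xi,\eta}(P,Q)|\le C\kappa,\qquad|\Lambda_w|\le C\kappa^2|\Lambda_s|.\tag{A.3}$$

Unless stated otherwise, $\kappa^2=\nu_*^{-1}+L^{-1/2}$. We use the following terms.

- A path *descends* for $\Lambda$ if $\operatorname{Re}(\nu\Lambda\,dz)\le-c|\nu\Lambda\,dz|$ along it.
- The *defect* of an approximate solution is $\big(\xi+P-\xi_z/(\nu\Lambda_w),\ \eta+Q-\eta_z/(\nu\Lambda_s)\big)$.
- A quantity is *negligible* if it is $O(e^{-c\nu_*/\varepsilon})$. It remains so after multiplication by $e^{C\nu_*}$.
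- A *quasi-solution* is a holomorphic function $(\xi,\eta)=O(\delta)$ with negligible defect.

**Lemma 2.**

1. Let $\Omega$ be a compact convex polygon in the $z$- or $\omega$-plane on which (A.3) holds. Suppose that every point can be reached within $\Omega$ from $z_w$ by a path descending for $\Lambda_w$, and from $z_s$ by a path descending for $\Lambda_s$. Then data $\xi(z_w),\eta(z_s)=O(\max|\delta/\mathsf g^3|)$ determine a holomorphic solution on $\Omega$ of the same order.
2. Let $\chi(e^\omega)$ be holomorphic on an open wedge whose sides run strictly leftwards from its tip. Then each compact subset carries a quasi-solution. The admissible $\vartheta$ depends only on the slopes of the sides.

Both constructions are holomorphic in $\nu$ and in the data, and they commute with complex conjugation.

*Proof.* (1) Apply variation of constants to each equation in (A.2), from $z_w$ and $z_s$ respectively. Evaluated along descending paths, the integral operators are uniformly bounded on bounded holomorphic functions. By (A.3), the resulting map is a contraction.

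(2) Enclose the compact set in the interior of a closed triangle inside the wedge, with two sides parallel to those of the wedge. Start from $(\xi,\eta)=0$, whose defect is $O(\delta)$.

Given a defect $E=(E_1,E_2)$, add the correction $(\tilde\xi,-E_2)$, where $\tilde\xi-\tilde\xi_\omega/(N\nu)=-E_1$ and $\tilde\xi=0$ at the tip of the current triangle. The correction is $O(\|E\|)$. The new defect is $O(\kappa\|E\|)+O(\varepsilon/\nu_*)|\partial_\omega E_2|$. By Cauchy's estimate, it is at most $\|E\|/2$ once the sides are moved inwards by $C\varepsilon/\nu_*$. Repeat this step $\lfloor c\nu_*/\varepsilon\rfloor$ times. ∎

**Lemma 3.** Let $D=(\xi_D,\eta_D)$ be the difference of two solutions of size $O(\kappa^2)$, or a solution of the variational equation along one. Put $|D|=\max(|\xi_D|,|\eta_D|)$.

1. Along a path descending for $\Lambda_s$, we have $d\ln|D|\le N\operatorname{Re}(\nu\,d\omega)+C\kappa|\nu\,d\omega|$. For approximate solutions, this holds wherever $\kappa|D|$ exceeds their defects.
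2. Along such a path, the positive part of $|\eta_D|-|\xi_D|$ decays at least like $\exp(-c\int|\nu\Lambda_s\,dz|)$. In particular, the *weak cone* $|\eta_D|\le|\xi_D|$ is invariant. In that cone, $d\xi_D/d\omega=N\nu(1+O(\kappa))\xi_D$.
3. Let $D$ be bounded on a fixed open set, where quasi-solutions are now allowed. If $\omega$ and $\omega'$ are joined in that set by a fixed path of length $l$, then
$$|D(\omega')|\le|\xi_D(\omega)|\exp\big(N\operatorname{Re}(\nu(\omega'-\omega))+C\kappa l\nu_*\big)+\text{negligible}.$$

*Proof.* Let $E$ bound the defects, and put $ds=|\nu\Lambda_s\,dz|$. By (A.3),

$$\frac{d|\eta_D|}{ds}\le-c|\eta_D|+C(\kappa|D|+E),\qquad\frac{d\xi_D}{d\omega}=N\nu\big(\xi_D+O(\kappa|D|+E)\big),$$

and $|\nu\,d\omega|\le C\kappa^2ds$. Parts 1 and 2 follow on distinguishing which component of $D$ is larger.

In part 3, every point of the path ends a segment of fixed length that descends for $\Lambda_s$. Hence $|\eta_D|\le|\xi_D|$ on the path, up to a negligible term. Now integrate the equation for $\xi_D$. ∎

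Real paths directed towards $\zeta=0$ descend for both rates. On them, a solution of size $O(\delta)$ satisfies $\xi_\omega=N\nu(\xi-\delta H/\mathsf g^3+O(\kappa\delta))$. After an initial layer, therefore, $\xi=\delta H/\mathsf g^3+O(\kappa\delta)$, so that

$$v=\frac{\delta H}{\mathsf g}(1+o(1)),\qquad G(x)-z=\frac{\delta\mathsf fH}{\mathsf g}(1+o(1)).\tag{A.4}$$

## Appendix B. Local dynamics and SAOs

We use Fenichel's theorem [6] in the following form. A compact, normally hyperbolic piece of a critical manifold perturbs to a locally invariant manifold, with an invariant foliation of a neighbourhood by fast fibres. Both are $C^k$ in all variables and parameters, for any fixed $k$.

The constants below are chosen in the order $R_1,\vartheta,K,r,T,\sigma,d,a$. Then $\varepsilon$ and $\delta$ are taken small.

### B.1 Continuation around the singularity

If $\chi$ is bounded on $|\zeta|<R$, put $R_0=R$ and $\omega_j=\ln R+i\theta_j$. Otherwise $q^-$ is shallow; we then fix $R_0\in(r_{\rm in},R)$ and put $J=1$, $\omega_1=\ln R_0$. In both cases, let $\omega_0=\omega_J-2\pi i$ and $\omega_{J+1}=\omega_1+2\pi i$.

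Choose $R_1>R_0$ close to $R_0$, with $R_1<r_{\rm in}$ in the deep case. For $0\le j\le J$, let $W_j$ be the wedge with tip $\ln R_1+\frac i2\operatorname{Im}(\omega_j+\omega_{j+1})$ whose sides pass through $\omega_j$ and $\omega_{j+1}$. By Lemma 1, $\chi(e^\omega)$ is holomorphic on $W_j$.

Take quasi-solutions $u_j$ on large compact parts of the $W_j$, with $u_0(\omega)=u_J(\omega+2\pi i)$. Take another, $u_*$, on a symmetric wedge with tip $\ln R_0-1$. For real $\nu$, we may assume that $u_J$ is real for $\zeta<0$ and that $u_*$ is real for $\zeta>0$. For small $r$, Lemma 3(3) shows that any two of these differ by at most $r^{c\nu_*}$ on $e^{-3}r\le|\zeta|\le r$, $|\operatorname{Im}\omega|\le\pi$.

Next, consider the hexagon

$$\mathcal H=\big\{|\operatorname{Im}\omega|\le\tfrac{9\pi}{16},\ \ \ln(\sqrt\varepsilon L^{1/4})+|\operatorname{Im}\omega|\le\operatorname{Re}\omega\le\ln r-|\operatorname{Im}\omega|\big\},$$

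on which (A.3) holds. Segments from the vertex $\ln r$ descend for $\Lambda_w$.

The form $\Lambda_s\,dz$ is a positive multiple of $e^{2\omega}(1+O(r))\,d\omega$. Every point of $\mathcal H$ is thus reached from $\ln r$ by a path descending for $\Lambda_s$: first follow the real axis, then the direction $-1\pm i$ while $|\operatorname{Im}\omega|\le\pi/4$, and then the direction $1\pm i$. The same holds on $\mathcal H+i\pi$.

We regard both hexagons as subsets of the $\zeta$-plane. Lemma 2 gives two families of exact solutions:

- $\hat\gamma_b$ on $\mathcal H$, equal to $u_*+(b,0)$ at $\zeta=r$, for $|b|\le1/\nu_*$;
- $\gamma_w$ on $\mathcal H+i\pi$, equal to $u_J+w$ at $\zeta=-r$, for $w\in\mathbb C^2$ with $|w|\le e^{-C_1\nu_*}$.

By Lemma 3(2), $\hat\gamma_b-\hat\gamma_{b'}$ lies in the weak cone, and

$$|\hat\gamma_b-\hat\gamma_{b'}|(\omega)=|b-b'|\exp\big(N\operatorname{Re}(\nu(\omega-\ln r))+O(\kappa\nu_*|\omega-\ln r|)\big).\tag{B.1}$$

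Let $\omega^\pm=\ln r-2\pm i\pi/2$. By (B.1), the $\xi$-component of $\hat\gamma_b(\omega^\pm)$ is an injective function of $b$. Its image contains a disc of radius $e^{-C\nu_*}$ about the $\xi$-component of $u_*(\omega^\pm)$, with $C$ independent of $r$.

Let $b^\pm(u)$ be the value of $b$ for which $\hat\gamma_b$ and $u$ have the same $\xi$-component at $\omega^\pm$. It is defined for $u=u_j$ and for $u=\gamma_w$ when $r$ is small and $C_1$ is a large constant independent of $r$. Set

$$M(w)=\frac{b^+(\gamma_w)-b^-(\gamma_w)}{2i}.$$

This function is holomorphic in $(w,\nu)$ and bounded by $1$. For real arguments, it equals $\operatorname{Im}b^+(\gamma_w)$.

**Lemma 4.** For each small $\sigma>0$, the compact parts of the wedges can be chosen so that, up to negligible terms,

$$2iM(0)=\sum_{j=1}^JS_j,\qquad2i\,DM(0)w=(S_+-S_-)(w_1+\varsigma w_2),\qquad|\varsigma|\le1.$$

Here $S_j$ and $S_\pm$ are holomorphic in $\nu$, and

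$$\ln|S_\pm|=N\operatorname{Re}(\mp i\pi\nu)+O(\sigma\nu_*),\qquad\ln|S_j|\le N\operatorname{Re}(\nu(\ln r-\omega_j))+O(\sigma\nu_*).$$

If $\chi$ is bounded on $|\zeta|<R$, then the last estimate is an equality. If, in addition, $J=1$ and $\theta_1=0$, then $M(0)>0$ for real $\nu$.

*Proof.* By Lemma 3 and (B.1), the differences $b^+(u_j)-b^-(u_j)$, $b^+(\gamma_0)-b^+(u_J)$ and $b^-(\gamma_0)-b^-(u_0)$ are negligible. This gives the first identity, with $S_j=b^+(u_j)-b^+(u_{j-1})$. The upper bound on $S_j$ follows from Lemma 3(3), applied from the point $\omega_j-\sigma\in W_j\cap W_{j-1}$.

Put $S_\pm=\partial_{w_1}b^\pm(\gamma_w)$ at $w=0$. Their size is given by Lemma 3(2). A non-zero variation in the kernel of $Db^+$ cannot start in the weak cone, so that kernel is spanned by some $(-\varsigma,1)$ with $|\varsigma|\le1$. The corresponding variational solution is bounded, and its $\xi$-component vanishes at $\omega^+$. It is therefore negligible at $\omega^-$, by Lemma 3(3). This proves the second identity.

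It remains to bound $S_j$ from below when $\omega_j$ corresponds to a fold $x_p$.

*Step 1: solutions near the fold.* The Taylor coefficients at $x_p$ are real. We may therefore choose $\psi\in\frac\pi3\mathbb Z$ such that, with $\tau=e^{i\psi}(z-G(x_p))$,

$$\omega_j-\omega=c\,\tau^{3/2}\big(1+O(|\tau|^{1/2})\big).$$

For a small fixed $t_0$ and a large fixed $K$, consider the two rhombi

$$\Omega^\pm=\big\{\tau=t_1e^{\mp2\pi i/3}+t_2e^{\pm\pi i/12}:\ K\nu_*^{-2/3}\le t_1,t_2\le t_0\big\}.$$

Since $|\mathsf g|\asymp|\tau|^{1/2}$, the bounds (A.3) hold on them with the fixed value $\kappa=K^{-3/4}$. We use that value near the fold; the coordinate $\xi$ does not depend on $\kappa$.

On segments from the vertex $(t_1,t_2)=(t_0,K\nu_*^{-2/3})$, we have $|\arg(\tau^{1/2}d\tau)|\le3\pi/8$. These segments descend for $\Lambda_w$. Moreover, $\varepsilon\Lambda_s$ is nearly a real constant, and in the $z$-plane each side makes an angle of at least $\pi/12$ with the vertical. Segments from a suitable vertex thus descend for $\Lambda_s$. Lemma 2 now gives solutions $\gamma^\pm=O(K^{-3/2})$ on $\Omega^\pm$.

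*Step 2: these solutions differ.* Rescale $\tau=\nu_*^{-2/3}\tilde\tau$, $x-x_p=\nu_*^{-1/3}\tilde x$ and $v=\nu_*^{-2/3}\tilde v$. Take any sequence $(\varepsilon,\nu_*^{-1})\to0$. By Montel's theorem and (A.1), along a subsequence the $\gamma^\pm$ converge to solutions $\tilde x^\pm$ of

$$k_0e^{i\psi}\frac{d\tilde x}{d\tilde\tau}=\tfrac12G''(x_p)\tilde x^2-e^{-i\psi}\tilde\tau,\qquad k_0=F'(x_p)H(x_p)\lim\frac{\nu_*}\nu.$$

Each $\tilde x^\pm$ is a fixed multiple of the logarithmic derivative of a solution $A^\pm$ of a rescaled Airy equation. As $\xi=O(K^{-3/2})$, the function $A^\pm$ decays exponentially along $\arg\tilde\tau=\mp\pi/2$. These rays lie in different Airy sectors, so $A^+$ and $A^-$ are linearly independent. Hence $\tilde x^+\ne\tilde x^-$ at every point. Since the sequence was arbitrary, $D=\gamma^+-\gamma^-$ satisfies $|\xi_D|\ge c$ at the interior point $\tilde\tau=4K$.

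*Step 3: matching.* For real $\tau\in[4K\nu_*^{-2/3},t_0/2]$, Lemma 3(2) on a segment of length $c\tau$ gives $|\eta_D|\le|\xi_D|+Ce^{-c\tau\nu_*/\varepsilon}$. The last term is much smaller than $e^{-C\tau^{3/2}\nu_*}$. Integrating the equation for $\xi_D$, we therefore obtain

$$|\xi_D(\omega_j-\sigma)|\ge\exp(-N\sigma\operatorname{Re}\nu-C\kappa\sigma\nu_*).$$

On the other hand, an arc of $|\omega-\omega_j|=\sigma$ in $W_j\cap\Omega^+$ joins $\omega_j-\sigma$ to a point where $\operatorname{Re}(\nu(\omega-\omega_j))\ge c\sigma\nu_*$. By Lemma 3(3),

$$|u_j-\gamma^+|(\omega_j-\sigma)\le\exp\big(-N\sigma\operatorname{Re}\nu-(c-C\kappa)\sigma\nu_*\big),$$

and likewise for $u_{j-1}-\gamma^-$. The constants here do not depend on $K$ or $\sigma$. For $K$ large, the $\xi$-component of $u_j-u_{j-1}$ at $\omega_j-\sigma$ is thus $\xi_D(1+o(1))$. Lemma 3(3), with the original $\kappa$, and (B.1) now give the lower bound on $S_j$.

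*Step 4: the sign.* Let $J=1$, $\theta_1=0$ and $\nu$ be real. Then $\tau=G(x_p^-)-z$ and $\tilde x^+=-c\,A'/A$, where $A=\mathrm{Ai}-i\,\mathrm{Bi}$ is evaluated at a positive multiple of $\tilde\tau$. The identity $\mathrm{Ai}\,\mathrm{Bi}'-\mathrm{Ai}'\,\mathrm{Bi}=1/\pi$ gives $\operatorname{Im}\tilde x^+>0$.

On the real axis, the $\xi$-components of $\gamma^+-\gamma^-$, of $u_1-u_0$ and of $\hat\gamma_{b^+(\gamma_0)}-\hat\gamma_{b^-(\gamma_0)}$ are purely imaginary and do not vanish. The first two agree to leading order at $\omega_1-\sigma$, and the last two at $\ln r-1$. Hence $M(0)>0$. ∎

**Lemma 5.** Let $\Sigma=\sum_jS_j$ be a finite sum of functions holomorphic on $|\nu-\nu_*|\le\vartheta\nu_*$, with

$$\ln|S_j|=\operatorname{Re}((\varrho+i\psi_j)\nu)+O(\sigma\nu_*),$$

where $\varrho$ is real and the $\psi_j$ are real and distinct. Suppose that $\Sigma/i$ is real for real $\nu$, up to a negligible term. Then there is a $T$, depending only on the $\psi_j$, such that the following holds for small $\sigma$.

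On $[\nu_*,\nu_*+T]$ we have $|\Sigma|\ge e^{(\varrho-C\sigma)\nu}$, outside a set of measure $e^{-c\nu_*}$. If no $\psi_j$ vanishes, then this bound holds on two intervals of length $c$ on which $\Sigma/i$ has opposite signs.

*Proof.* The gradient estimate for harmonic functions gives $S_j'/S_j=\varrho+i\psi_j+O(\sigma)$ near $\nu_*$. For complex $|t|\le8T$, therefore,

$$g(t):=\frac{e^{-\varrho t}\,\Sigma(\nu_*+t)}{i\max_j|S_j(\nu_*)|}=\sum_ja_je^{i\psi_jt}+O(\sigma),\qquad\max_j|a_j|=1.$$

For large $T$ and then small $\sigma$, the mean of $|g|^2$ on $[0,T]$ is at least $\frac12$. By Jensen's formula, $g$ has a bounded number of zeros in $|t|\le3T$. Dividing them out and applying Harnack's inequality shows that $|g|\ge e^{-\sigma\nu_*}$ on $[0,T]$, outside a set of measure $e^{-c\nu_*}$.

If no $\psi_j$ vanishes, then the mean of $g$ can be made arbitrarily small by the same choices. As $|g|$ is bounded on $[0,T]$ independently of $T$, it takes values above $c$ and below $-c$. Its derivative is bounded, which gives the two intervals. ∎

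### B.2 Entry

**Lemma 6.** For small $d$, the orbit of $\mathbf s\in\Delta^+$ reaches $\zeta=-r$ at $u_J+w(\mathbf s)$, where $w(\mathbf s)=w^0+w^1(\mathbf s)$ and

$$|w^0|\le(r/R_1)^{N\nu}e^{\sigma\nu},\qquad|w^1|=(r/r_{\rm in})^{N\nu}e^{O(\sigma\nu)},\qquad|Dw^1|\asymp|\partial_zw^1|\asymp\nu|w^1|.$$

The second components of $w^1$ and $\partial_zw^1$ are $o(1)$ times the first. Up to $\zeta=-a\rho$, the velocity $v$ changes sign exactly once, from negative to positive.

*Proof.* Let $\gamma^0$ be the real solution with $(\xi,\eta)=0$ at a point slightly to the left of $\zeta=-\max(R_1,r_{\rm in})$. Put $w^0=\gamma^0-u_J$ at $\zeta=-r$. Lemma 3(1) gives the bound on $w^0$, provided the domain of $u_J$ extends close enough to the tip of $W_J$.

Apply Fenichel's theorem to a compact part of $\mathcal S^{a-}$. After a time of order $\nu$, an orbit is negligibly close to the orbit of its base point, and the same holds for derivatives in $\mathbf s$. We may thus work on the slow manifold, where $\gamma^0$ is a graph $x^0(z)$.

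The base orbit of $\mathbf s$ reaches $x-x^0=-d$ in bounded time. It does so at a value $z=z_e(\mathbf s)$ that is $o(1)$-close in $C^1$ to the $z$-coordinate of $\mathbf s$. From then on it solves a scalar equation

$$x_z=\nu\mathcal F(x,z),\qquad\mathcal F_x=\Lambda_w+O(\varepsilon+\delta+|x-x^0|),$$

with $\mathcal F$ bounded in $C^2$. Thus $x-x^0$ decays exponentially, and $\nu\int|x-x^0|\,dz=O(1)$. It follows that

$$|x-x^0|\asymp\exp\Big(\nu\int_{z_e}^z\mathcal F_x(x^0,z)\,dz\Big),$$

and that a derivative $\partial x$ in $\mathbf s$ has size $\nu|\partial z_e|\,|x-x^0|$. As $\Lambda_w\,dz=N\,d\omega$, this gives the estimates on $w^1$. On the slow manifold near $\gamma^0$, we have $\partial v/\partial x=\mathsf g/\mathsf f+O(\varepsilon+\delta)$. Hence $\partial\eta/\partial\xi=o(1)$.

For $t\le\sqrt\varepsilon$, zeros of $v$ can occur only near the landing point, where they satisfy $\varepsilon\dot v=z-G(x)>0$. Afterwards, the base orbit has $v\ge c\delta+c|x-x^0|$, by (A.4) and since $x<x^0$. This exceeds the fibre correction $O(\varepsilon^{-1}e^{-ct/\varepsilon})$. On $[-r,-a\rho]$, the orbit is exponentially close to $\gamma^0$, and (A.4) again gives $v>0$. ∎

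We define $m(\mathbf s)=M(w(\mathbf s))$.

### B.3 The inner region

From now on $\nu$ is real. Put $\zeta_1=a\rho$, and write $A\approx B$ if $A/B=\varepsilon^{O(a^2)\nu}$. In exponents $\varepsilon^{c\nu}$, the constant $c$ does not depend on $a$. Note that $e^{C\nu}$ and fixed powers of $\varepsilon$, $\delta$ and $\kappa$ are all $\varepsilon^{o(1)\nu}$.

**Lemma 7.** The solutions $\gamma_w$ and $\hat\gamma_b$ extend to $|\zeta|\le\zeta_1$, and the real ones have $v>0$ on $[-\zeta_1,\zeta_1]$. If $M(w)=0$, then $\gamma_w=\hat\gamma_b$ for some $b$. At $\zeta_1$, there is a real linear form $\ell(\xi,\eta)=\eta-\varsigma_0\xi$ with the following properties.

1. We have $|\ell(\hat\gamma_b-\hat\gamma_{b'})|\le\varepsilon^{c\nu}|\hat\gamma_b-\hat\gamma_{b'}|$.
2. We have $|\gamma_w-\hat\gamma_0|\le\varepsilon^{(N/2-Ca^2)\nu}$.
3. If $|M(w)|\ge\varepsilon^{a^2\nu}$, then $\mathcal D(w):=\ell(\gamma_w-\hat\gamma_0)$ satisfies $|\mathcal D(w)|\approx\varepsilon^{N\nu/2}$. For real $w$, it has the sign of $M(w)$.

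*Proof.* *Step 1: extension.* Let $\mathcal T$ be truncation of Taylor series in $z$ at degree $\lfloor c_0\nu\rfloor$, and use the norm $\|\sum c_kz^k\|=\sum|c_k|r_1^k$. On polynomials of that degree, $\|\delta\partial_z\|\le c_0/r_1$. For small $r_1$ and $c_0\ll r_1$, the map

$$(x,v)\mapsto\mathcal T\Big(X\big(z+(F'(x)+\beta\varepsilon)v-\varepsilon\delta h\,v_z\big),\ \delta h\,x_z\Big)$$

is a contraction of a ball of radius $C\delta$ about $(\mathcal TX,0)$, because $\|F'(x)\|=O(r_1)$.

Its fixed point $\gamma^\sharp$ is real and solves (A.1) up to bounded errors that vanish to order $c_0\nu$ at $z=0$. On $|\zeta|\le\varepsilon^{1/4}$, these errors are $O(\varepsilon^{c\nu})$. There, (A.1) gives

$$x-X=O(\delta(|z|+\varepsilon)),\qquad v=\delta H/\mathsf g+O(\delta^2),$$

as well as $(\xi,\eta)=O(\delta)$ for $|\zeta|\ge\zeta_1$.

Apply Lemma 3(1) on the real intervals from $\mp\varepsilon^{1/4}$ to $\mp\zeta_1$. It shows that $\gamma_w$ and $\hat\gamma_b$ are $\varepsilon^{c\nu}$-close to $\gamma^\sharp$ at $-\zeta_1$ and $\zeta_1$, respectively.

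In the coordinates $Y=(\sqrt{\alpha/\varepsilon}\,x,\,v)$, the Jacobian of (A.1) has norm at most $C\nu(|z|/\varepsilon+\varepsilon^{-1/2})$. Across the disc $|\zeta|\le\zeta_1$, differences therefore grow by at most $\varepsilon^{-Ca^2\nu}$. For small $a$, all our solutions extend to the disc and remain $\varepsilon^{c\nu}$-close to $\gamma^\sharp$.

Consequently, differences of solutions are carried from $0$, in the coordinates $Y$, to $\zeta_1$, in the coordinates $(\xi,\eta)$, by matrices $B+O(\varepsilon^{c\nu})$. Here $B$ comes from the linearisation along $\gamma^\sharp$. It is real, with $\det B>0$ and $\|B^{\pm1}\|\approx1$.

*Step 2: two non-real directions.* Put $b^\pm=b^\pm(\gamma_w)$ and $D^\pm=\gamma_w-\hat\gamma_{b^\pm}$. We follow $D^+$ down the axis $\zeta=i\sqrt\varepsilon\,t$. Let $\varpi$ be $i$ times the ratio of its first $Y$-component to its second. Then $\varpi=0$ at $\omega^+$. While $\varpi$ is bounded, (A.1) gives

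$$-\delta H(0)\alpha^{-3/2}\frac{d\varpi}{dt}=1-\frac{2f_2}{\sqrt\alpha}\,t\varpi-\varpi^2+O(r)(1+t|\varpi|).$$

Let $\varpi_0(t)$ be the positive root of the quadratic on the right, and put $e=\varpi-\varpi_0$. The right-hand side equals

$$-2(1+f_2^2t^2/\alpha)^{1/2}e-e^2+O(r)(1+t|e|).$$

Initially $e=o(1)$, and $\varpi_0'$ is bounded. Hence $e=O(r)$ as $t$ decreases to $0$, where $\varpi_0=1$. The argument for $D^-$ is conjugate. Thus $D^\pm(0)$ is a multiple of $(\mp i+O(r),1)$.

If $M(w)=0$, then $D^+=D^-$, and so both vanish.

*Step 3: the form $\ell$.* The slope $\eta_D/\xi_D$ of $D=\hat\gamma_b-\hat\gamma_{b'}$ lies in the unit disc and solves a Riccati equation. As $\zeta$ decreases, that equation contracts at rate at least $\frac12\nu\Lambda_s$. By (B.1), its coefficients on $[\zeta_1,\varepsilon^{1/4}]$ vary with $b$ and $b'$ only by $O(\varepsilon^{c\nu})$. All these slopes at $\zeta_1$ therefore lie within $\varepsilon^{c\nu}$ of the real slope $\varsigma_0$ of $\hat\gamma_{1/\nu_*}-\hat\gamma_0$. This proves part 1.

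*Step 4: conclusion.* The vectors $D^\pm(0)$ make a definite angle with each other and with every real direction. Since $B$ is real, at $\zeta_1$ we have

$$|\ell(D^\pm)|\approx|D^\pm|,\qquad|D^+|+|D^-|\approx|D^+-D^-|\approx\varepsilon^{N\nu/2}|M(w)|.$$

The last relation is (B.1), and part 2 follows. By part 1, $\ell(D^+-D^-)$ is much smaller than $D^+-D^-$. Hence $|\ell(D^+)|\approx\varepsilon^{N\nu/2}|M(w)|$. Part 1 also gives $\mathcal D(w)=\ell(D^+)+O(\varepsilon^{(N/2+c)\nu})$, which proves the size estimate in part 3.

For real $w$, the determinant $\det(\operatorname{Re}D^+,\operatorname{Im}D^+)$ is positive at $0$. At $\zeta_1$ it is therefore positive and $\approx|D^+|^2$. Now $\operatorname{Im}D^+=-\operatorname{Im}\hat\gamma_{b^+}$ is almost annihilated by $\ell$. To leading order, the determinant is thus $\ell(\operatorname{Re}D^+)$ times the $\xi$-component of $\operatorname{Im}\hat\gamma_{b^+}$. By (B.1), that component does not vanish on $[\zeta_1,r]$, so it has the sign of $\operatorname{Im}b^+=M(w)$. ∎

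### B.4 Exit: proof of Proposition 1

Part 1 follows from Lemma 7, with $z_r=G(\chi(r))$.

For the other parts, rescale $(x,y,z,t)=(\rho\bar x,\rho^2\bar y,\rho\bar z,\rho\bar t)$. With $\bar F=f_2\bar x^2+\rho f_3\bar x^3$, Equation (2) becomes

$$\frac1L\frac{d\bar x}{d\bar t}=\bar F(\bar x)-\bar y,\qquad\frac{d\bar y}{d\bar t}=\alpha\bar x+\rho\beta\bar y-\bar z,\qquad\frac{d\bar z}{d\bar t}=\delta h.$$

This system has the singular parameter $1/L$, while $\rho$ and $\delta$ are regular parameters.

Apply Fenichel's theorem to a compact part of the repelling sheet containing $\{\bar z=\alpha\bar x,\ a/2\le\bar x\le5z_*/\alpha\}$. Let $(\mathsf x,\mathsf z)$ be the $(\bar x,\bar z)$-coordinates of the base point, and put $n=\bar x-\mathsf x$. For $|n|\le n_0$, with $n_0$ small and fixed,

$$\frac{d\ln|n|}{d\mathsf z}=\frac{\nu L}{H(0)}\big(2f_2\mathsf x+O(n)+o(1)\big),\qquad v=v_{\rm base}+Ln\big(2f_2\mathsf x+O(n)+o(1)\big).\tag{B.2}$$

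The brackets are bounded in $C^1$. We define $n(\mathbf s)$ as the value of $n$ on the orbit of $\mathbf s$ at $\zeta=\zeta_1$.

*Size of $n$.* For real $b$, the solution $\hat\gamma_b$ stays in this neighbourhood up to $\bar z=5z_*+o(1)$. By (B.2), it has $|n|\le\varepsilon^{N\nu}$ for $\bar z\le4z_*$. Compare $b=0$ with $b=1/\nu_*$, using (B.1). This shows that the differential of $n$ at $\hat\gamma_0(\zeta_1)$ is $k_1\ell+O(\varepsilon^{c\nu})$, where $k_1=\partial_\eta n\asymp\kappa/L$ is positive.

Taylor's formula, Lemma 7(2) and Cauchy's estimate in $w$ now give

$$n(\mathbf s)=k_1\mathcal D(w(\mathbf s))+O(\varepsilon^{(N/2+c)\nu})\quad\text{in }C^1(\Delta^+).\tag{B.3}$$

Together with Lemma 7, this proves part 2.

*Departure from the repelling sheet.* Over a time $O(\nu)$, the base flow expands by at most $e^{C\nu}$. The base orbit therefore stays $\varepsilon^{c\nu}$-close to $\hat\gamma_0$, and its $\mathbf s$-derivative at fixed $\mathsf z$ is $O(\varepsilon^{c\nu})$. In particular, (A.4) holds along it.

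Since $f_2/(\alpha H(0))=N/(2z_*^2)$, integrating (B.2) shows that $|n|$ reaches $n_0$ at

$$\mathsf z^2=t^2z_*^2+\alpha^2a^2+o(1).$$

As $\nu L\int|n|\,d\mathsf z=O(1)$, variations of $\ln|n|$ grow only by a bounded factor on the way. The derivative of the exit point is therefore $O(1+|D\ln|n||/(\nu L))$.

If $n>0$, then $v>0$ throughout. If $n<0$, then a zero of $v$ requires $n=O(\delta/L)$. At such a zero, $\varepsilon\dot v=z-G(x)<0$ by (A.4). So $v$ vanishes exactly once, and this gives one local maximum of $x$.

It remains to show that the rest of the passage has bounded derivative in the scaled variables, changes $\bar z$ by $o(1)$, and contains no further maximum.

*Return through the fold, for $n<0$.* The orbit jumps to the attracting sheet. There $v$ changes sign once, from negative to positive, since $z-G(x)>0$. By Fenichel's theorem, the orbit reaches $\bar x=-\bar x_0:=-z_*/(4\alpha)$ with $v\ge c$, through a map with bounded derivative.

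On $|\bar x|\le\bar x_0$, put $U=v/L=\bar F-\bar y$ and $Z=(z-G(x))/\rho$. Then

$$\frac{dU}{d\bar x}=\bar F'+\frac{\beta\rho}L+\frac Zv,\qquad\frac{d\bar z}{d\bar x}=\frac{\delta h}v.$$

These equations preserve the bounds $v\ge c$ and $Z\ge c$. They keep $U$ bounded, and they give $U\ge c$ at $\bar x_0$. A variation $(U_1,z_1)$ satisfies

$$U_1'=\frac{z_1}v-\frac{LZ}{v^2}U_1,\qquad z_1'=-\frac{\delta Lh}{v^2}U_1+O(|U_1|+|z_1|).$$

The large terms cancel in the derivative of $z_2=z_1-\delta hU_1/Z$, while $|U_1|'\le C|z_1|$. Gronwall's inequality for $|U_1|+|z_2|$ now bounds the derivative of this transition.

*The final jump.* For either sign of $n$, we have reached a point with $\bar x\ge c$ and $\bar F-\bar y\ge c$. Up to $x=x_q^+/2$, we have $\bar F'\ge f_2\bar x$ and

$$\frac{d(\bar y,\bar z)}{d\bar x}=\frac{(\alpha\bar x+\rho\beta\bar y-\bar z,\ \delta h)}{L(\bar F-\bar y)}.$$

Hence $\bar F-\bar y\ge c\bar x^2$ persists. The variable $\bar y$ changes by $O(L^{-1}\ln(1/\rho))=O(1)$, and $\bar z$ changes by $o(1)$. The Jacobian is $O(1/(L\bar x^2))$, which is integrable.

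Undoing the scaling gives the estimates in part 3. The stages after $\zeta_1$ take time $O(\rho\nu)$, and the orbit is $O(\delta)$-close to $\mathcal M_2$ on $[-r,\zeta_1]$. With the description of the entry in Lemma 6, this gives the limiting shape and duration. ∎

### B.5 Proof of Proposition 2

Write $\hat w=w_1+\varsigma w_2$ and $S=(S_+-S_-)/2i$. By Lemma 4 and Cauchy's estimate, up to negligible terms,

$$M(w)=M(0)+S\hat w+O(e^{2C_1\nu}|w|^2).\tag{B.4}$$

Take $r$ so small that the last term is $O(e^{-\nu}(r/R_0)^{N\nu})$ whenever $|w|\le e^\nu(r/\min(r_{\rm in},R_0))^{N\nu}$. Then take $\sigma$ small compared with $1$, $N\ln(R_1/R_0)$ and $N|\ln(R_0/r_{\rm in})|$. Let $\partial$ denote a partial derivative in $\mathbf s$.

*Deep case.* Apply Lemma 5 to $\sum S_j$, with frequencies $-N\theta_j$. Outside the exceptional set,

$$|M(0)|\ge(r/R)^{N\nu}e^{-C\sigma\nu}.$$

If $J=1$ and $\theta_1=0$, then Lemma 4 gives this bound, together with $M(0)>0$, for every $\nu$. By Lemma 6, the term $M(0)$ dominates (B.4) on the complex curve $w(t)=w(\mathbf s)+t\,\partial w$, $|t|\le1$.

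*Shallow case.* Apply Lemma 5 to $S_+-S_-$, with frequencies $\mp N\pi$. Outside the exceptional set, $|S|\ge e^{-C\sigma\nu}$. Define a complex curve by

$$\hat w(t)=\hat w\exp(t\,\partial\hat w/\hat w),\qquad w_2(t)=w_2+t\,\partial w_2,\qquad|t|\le c.$$

By Lemma 6, $|\partial\hat w/\hat w|\le C\nu$. For small $c$, both $|\hat w(t)|$ and $|w(t)|$ are therefore $(r/r_{\rm in})^{N\nu}e^{O(\sigma\nu)}$. Since $r_{\rm in}<R_0$, the term $S\hat w$ dominates (B.4) on this curve.

*Parts 1 to 3.* In both cases, $w(t)$ has the same value and derivative at $t=0$ as $w(\mathbf s)$, and $|M(w(t))|\ge e^{-C\nu}$. By Lemma 7, $\ln|\mathcal D(w(t))|$ is harmonic and $O(\nu L)$ on a disc of fixed radius. Its gradient at $t=0$ is thus $O(\nu L)$. By (B.3), $|D\ln|n||\le C\nu L$. This proves parts 1 and 2.

Part 3 follows from the second assertion of Lemma 5. In the shallow case, note that $\hat w=w_1^1(1+o(1))$, and that $w^1_1$ has a fixed sign because $x<x^0$.

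*Part 4.* By Lemmas 1 and 4, $M(0)=(r/R)^{N\nu}e^{O(\sigma\nu)}$. If $m(\mathbf s_0)=0$, then (B.4) gives $|S\hat w|=M(0)(1+o(1))$ at $\mathbf s_0$. By Lemma 6, $|w|$ changes only by a factor $e^{o(\nu)}$ within distance $z_*\rho$ of $\mathbf s_0$. There, consequently,

$$|S\,\partial_z\hat w|\asymp\nu|S||w|\ge M(0)e^{-o(\nu)},\qquad|\partial_y\hat w|\le C|\partial_z\hat w|.$$

The derivative of the remainder in (B.4) is $O(\nu e^{-\nu}(r/R)^{N\nu})$, which is much smaller. ∎
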